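\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}

\title{An elementary solution of the completion problem
for rational $j$-unitary matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short self-contained proof is given of the theorem of Fritzsche,
Kirstein and Sakhnovich on the recovery of a rational $j$-unitary matrix
function from its reflection coefficient. Existence is derived from Schur
triangularization and compactness, and uniqueness from Liouville's theorem.
No result on Riccati equations or on spectral factorization is assumed.
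\end{abstract}

\section{Introduction}\label{intro}

The explicit recovery of a Dirac type system from a rational reflection
coefficient is based on a completion problem solved by Fritzsche, Kirstein
and Sakhnovich \cite{FKS}. The aim of this paper is to prove their theorem
by elementary linear algebra and Liouville's theorem.

We keep the terminology of \cite{FKS}. Let $m=m_1+m_2$ and
$j=\diag(I_{m_1},-I_{m_2})$, and let $\BC_\pm$ be the open upper and lower
halfplanes. A rational $m\times m$ matrix function $W$ with
$W(\infty)=I_m$ is called

\smallskip\noindent
a) \emph{weakly $j$-elementary} if $W(\la)^*jW(\la)=j$ on $\BR$;

\noindent
b) \emph{regular} if it has no poles in $\BC_+$;

\noindent
c) \emph{$j$-elementary} if $W(\la)^*jW(\la)\ge j$ in $\BC_+$ and
$W(\la)^*jW(\la)\le j$ in $\BC_-$.

\smallskip\noindent
Conditions on the values of a rational function are imposed outside its
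poles. We write $\deg$ for the McMillan degree and $\sigma$ for the
spectrum, and we put $F^\#(\la)=F(\ov\la)^*$.

Split $W$ into blocks $W_{kl}$ in the same way as $j$. A weakly
$j$-elementary and regular $W$ will be called a \emph{completion} of the
$m_2\times m_1$ matrix function
\begin{equation}\label{R}
R(\la)=W_{21}(\la)W_{11}(\la)^{-1}.
\end{equation}
The problem is to find $W$ when $R$ is given.

\begin{Tm}\label{main}
$(i)$ Let $W$ be a completion of $R$. Then $R$ is contractive on $\BR$,
$R(\infty)=0$, and $\deg R\le\deg W$. If $\deg W=\deg R$, then $W$ is the
only completion of this degree. In that case the completions of arbitrary
degree are exactly the products $W\diag(U_1,U_2)$, where the $U_k$ are
rational, unitary on $\BR$, free of poles in $\BC_+$, and
$U_k(\infty)=I_{m_k}$.

$(ii)$ Let $R$ be any rational $m_2\times m_1$ matrix function which is
contractive on $\BR$ and vanishes at infinity, and let
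\begin{equation}\label{real}
R(\la)=C(\la I_n-A)^{-1}B,\qquad n=\deg R,
\end{equation}
be a minimal realization. Exactly one Hermitian matrix $X$ satisfies
\begin{gather}
i(XA-A^*X)=C^*C+XBB^*X,\label{Ric}\\
\sigma(A+iBB^*X)\subset\ov{\BC}_-.\label{spec}
\end{gather}
This matrix is invertible. The function $R$ has a unique completion of
degree $n$, namely
\begin{gather}
W(\la)=I_m+ij\Lambda_0^*S_0^{-1}(\la I_n-\alpha)^{-1}\Lambda_0,\label{W}\\
\alpha=A+iBB^*X,\qquad S_0=X^{-1},\qquad
\Lambda_0=[\,B,\ \ -iS_0C^*\,].\label{par}
\end{gather}

$(iii)$ If $R$ has a $j$-elementary completion, then $R$ is contractive in
$\BC_+$. Conversely, if the function $R$ in $(ii)$ is contractive in
$\BC_+$, then $X>0$ and the completion \eqref{W} is $j$-elementary.
Moreover, $X>0$ only in this case.
\end{Tm}

This statement contains Theorem~1.1 and Lemma~1.2 of \cite{FKS}. The
condition $\deg W=\deg R$ is not written in part $(i)$ of the theorem in
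\cite{FKS}, but it is assumed in the proof of uniqueness given there. It
cannot be dropped, since both $I_m$ and
$\diag\big(I_{m_1},\frac{\la-i}{\la+i}I_{m_2}\big)$ are completions of
$R=0$. We have added the description of all completions in $(i)$, which
comes out of the proof. For earlier work on functions contractive in
$\BC_+$, see \cite{Ar,AD,DeD}. Unitary completions are studied in
\cite{GR}, and inner completions of higher degree in \cite{BEGO}.

The difficulty of the theorem is that $\|R(\la)\|$ may equal $1$ at real
points. The Hamiltonian matrix of \eqref{Ric} then has real eigenvalues.
In \cite{FKS} this is handled by Theorems 7.4.2, 21.1.3 and 21.2.1 of
\cite{LR}, which rest on the structure theory of matrices that are
self-adjoint in an indefinite inner product. The uniqueness of $W$ is then
deduced from the uniqueness of $X$, using the realization theorem for
$j$-unitary functions \cite{AG,SaL} and the similarity of minimal
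realizations. The later papers \cite{RS,SaA} rely on the same result for
$X$. Equations such as \eqref{Ric} can also be solved through an
infinite-horizon optimal control problem \cite{Me,Wi}, or through matrix
spectral factorization \cite{Yo}.

We use none of these results. They are replaced by the following two
lemmas.

\begin{La}\label{exist}
For $R$ as in Theorem \ref{main}\,$(ii)$, relations \eqref{Ric} and
\eqref{spec} have a Hermitian solution.
\end{La}

\begin{La}\label{divide}
Let $M$ and $N$ be rational matrix functions such that $M(\infty)=I$,
$N(\infty)=0$, and
\[
\deg\begin{bmatrix}M\\N\end{bmatrix}\le\deg\,(NM^{-1}).
\]
If $U$ is a rational matrix function and neither $MU$ nor $NU$ has a pole
at $\mu\in\BC$, then $U$ has no pole at $\mu$.
\end{La}

To prove Lemma \ref{exist} we shrink $R$, so that the real eigenvalues
disappear, and pass to the limit in orthonormal bases of invariant
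subspaces. Thus the real eigenvalues are never examined, and no bound on
approximate solutions of \eqref{Ric} is needed. Lemma \ref{divide} shows
that a completion of degree $n$ divides every other completion. This gives
the uniqueness of $W$ directly, and the uniqueness of $X$ becomes a
consequence.

The individual devices are known, and our contribution is the way they are
combined. Solving Riccati equations by invariant subspaces goes back to
Potter \cite{Po}, and the use of Schur vectors to Laub \cite{La}. The
argument that the subspace is a graph (Step 3 in Section \ref{ric}) is
standard; see \cite{Ku} and \cite[Chapter 7]{LR}. Limits of invariant
subspaces are familiar from the perturbation theory of Ran and Rodman
\cite{RR1,RR2}, and approximation of non-strict problems by strict ones is
common in control theory; see, e.g., \cite[Chapter 13]{ZDG}.
Lemma \ref{divide} is a state space form of the coprimeness of minimal
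matrix fractions \cite{Ka}. Liouville's theorem is used as in the classical
proof of uniqueness of spectral factors \cite{Yo}.

Lemma \ref{exist} is proved in Section \ref{ric}. Lemma \ref{divide} and
Theorem \ref{main} are proved in Section \ref{compl}. The few facts on
realizations that we need are collected in the Appendix. From now on
$\la-A$ stands for $\la I-A$.

\section{Riccati equation}\label{ric}

\begin{proof}[Proof of Lemma \ref{exist}]
There is nothing to prove if $n=0$. Since $R$ is bounded on $\BR$, the
matrix $A$ has no real eigenvalues (Lemma \ref{poles}). For $0\le t\le1$
put
\[
K_t=\begin{bmatrix}A&BB^*\\ tC^*C&A^*\end{bmatrix},\qquad
J=\begin{bmatrix}0&I_n\\ I_n&0\end{bmatrix},\qquad\text{so that}\quad
JK_t=K_t^*J.
\]

\emph{Step 1: the case $t<1$.} Suppose that $K_t\col(x,y)=\la\col(x,y)$
with $\la\in\BR$, and put $u=B^*y$. Then
\[
x=(\la-A)^{-1}Bu,\qquad y=t(\la-A^*)^{-1}C^*Cx,
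\]
and so $u=tR(\la)^*R(\la)u$. As $t\|R(\la)\|^2<1$, we get $u=0$, and hence
$x=y=0$. Thus $K_t$ has no real eigenvalues. Being similar to $K_t^*$, it
has exactly $n$ eigenvalues in $\BC_-$, counted with multiplicity.

Triangularize $K_t$ by a unitary matrix, placing these eigenvalues first.
The first $n$ columns of the unitary matrix form a $2n\times n$ matrix
$Z_t$ with
\[
Z_t^*Z_t=I_n,\qquad K_tZ_t=Z_t\beta_t,\qquad \sigma(\beta_t)\subset\BC_-.
\]
The matrix $G=Z_t^*JZ_t$ satisfies $G\beta_t=Z_t^*JK_tZ_t=\beta_t^*G$.
If $p$ is the characteristic polynomial of $\beta_t$, then
$p(\beta_t^*)G=Gp(\beta_t)=0$. Here $p(\beta_t^*)$ is invertible, because
$\sigma(\beta_t^*)\subset\BC_+$. Therefore $Z_t^*JZ_t=0$.

\emph{Step 2: the limit.} The matrices $Z_t$ have norm one, so they converge
along some sequence $t\uparrow1$ to a matrix $Z=\col(P,Q)$ with $n\times n$
blocks and $Z^*Z=I_n$. Along this sequence $\beta_t=Z_t^*K_tZ_t$ converges
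to a matrix $\beta$ with $\sigma(\beta)\subset\ov{\BC}_-$. The limit
equalities $K_1Z=Z\beta$ and $Z^*JZ=0$ read
\begin{equation}\label{PQ}
AP+BB^*Q=P\beta,\qquad C^*CP+A^*Q=Q\beta,\qquad Q^*P=-P^*Q.
\end{equation}

\emph{Step 3: $P$ is invertible.} Let $Pv=0$. The first and third equalities
in \eqref{PQ} give
\[
\|B^*Qv\|^2=v^*Q^*P\beta v=-(Pv)^*Q\beta v=0.
\]
Now the first equality gives $P\beta v=0$, and the second gives
$A^*Qv=Q\beta v$. Hence $Q(\ker P)$ is an $A^*$-invariant subspace of
$\ker B^*$, and it is zero by controllability. So $Zv=0$, that is, $v=0$.

Put $X=-iQP^{-1}$. By the third equality in \eqref{PQ}, $X$ is Hermitian.
Multiplying the first two equalities by $P^{-1}$ on the right, we obtain
\[
A+iBB^*X=P\beta P^{-1},\qquad C^*C+iA^*X=iX(A+iBB^*X).
\]
These relations yield \eqref{spec} and \eqref{Ric}, respectively.
\end{proof}

\section{Completion problem}\label{compl}

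\begin{proof}[Proof of Lemma \ref{divide}]
Take a minimal realization of the block column $\col(M,N)$ and write it in
the form \eqref{MN}. By \eqref{feed} and the assumption on the degrees,
$C(\la-A)^{-1}B$ is a minimal realization of $NM^{-1}$. The function
$z=(\la-\alpha)^{-1}BU$ satisfies
\[
(\la-A)z=B\,MU,\qquad Cz=NU,\qquad U=MU-Fz.
\]
By the first two equalities and Lemma \ref{poles}, $z$ has no pole at $\mu$.
By the third, neither has $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Since $W(\infty)=I_m$, the blocks $W_{11}$ and $W_{22}$ are invertible
as rational functions, and $R(\infty)=0$. The inequality $\deg R\le\deg W$
follows from \eqref{feed}, applied to the first block column of a minimal
realization of $W$. The first block row of the equality $W^*jW=j$ is
\[
W_{11}^*W_{11}-W_{21}^*W_{21}=I_{m_1},\qquad
W_{11}^*W_{12}=W_{21}^*W_{22}\qquad(\la\in\BR).
\]
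The first relation shows that $R$ is contractive on $\BR$. The second shows
that $W_{12}W_{22}^{-1}=R^\#$ on $\BR$, and hence identically. Thus every
completion of $R$ has the form
\[
W=\begin{bmatrix}I_{m_1}&R^\#\\ R&I_{m_2}\end{bmatrix}
\begin{bmatrix}W_{11}&0\\0&W_{22}\end{bmatrix}.
\]
Consequently, any two completions $W$ and $\wt W$ of $R$ are related by
\[
\wt W=WU,\qquad U=\diag(U_1,U_2),\qquad U(\infty)=I_m.
\]
On $\BR$ the function $U$ is $j$-unitary and commutes with $j$, so it is
unitary.

Suppose that $\deg W=\deg R$. As $\deg R^\#=\deg R$, Lemma \ref{divide}
applies to both pairs $(M,N)=(W_{11},W_{21})$ and $(M,N)=(W_{22},W_{12})$.
Their products with $U_1$ and $U_2$, respectively, are blocks of $\wt W$ and
have no poles in $\BC_+$. Hence $U$ has no poles in $\BC_+$. Conversely, for
each $U$ with the listed properties, $WU$ is clearly a completion of $R$.

If also $\deg\wt W=\deg R$, we may interchange $W$ and $\wt W$, and so
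$U^{-1}$ has no poles in $\BC_+$. Then $U=(U^{-1})^\#$ has no poles in
$\BC_-$. It has none on $\BR$, where it is unitary. By Liouville's theorem
$U\equiv I_m$, that is, $\wt W=W$.

\medskip
$(ii)$ Let $X$ be any Hermitian solution of \eqref{Ric}, \eqref{spec}. One
exists by Lemma \ref{exist}. If $Xv=0$, then \eqref{Ric} gives first
$\|Cv\|^2=0$ and then $XAv=0$. So $\ker X$ is an $A$-invariant subspace of
$\ker C$, and $X$ is invertible by observability.

Define $W$ by \eqref{W} and \eqref{par}. It is regular by \eqref{spec}.
Since $X\Lambda_0=[XB,\ -iC^*]$, equation \eqref{Ric} can be written as
\begin{equation}\label{node}
X\alpha-\alpha^*X=i(XBB^*X-C^*C)=iX\Lambda_0j\Lambda_0^*X.
\end{equation}
For $w\in\BC^m$ put $z=(\la-\alpha)^{-1}\Lambda_0w$ and $y=\Lambda_0^*Xz$.
Then $W(\la)w=w+ijy$ and $\Lambda_0w=(\la-\alpha)z$. Using \eqref{node} in
the last step, we find
\begin{align}
w^*\big(W(\la)^*jW(\la)-j\big)w&=i(w^*y-y^*w)+y^*jy\nonumber\\
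&=iz^*\big((\ov\la-\alpha^*)X-X(\la-\alpha)\big)z+y^*jy\nonumber\\
&=2\,(\operatorname{Im}\la)\,z^*Xz.\label{energy}
\end{align}
In particular, $W$ is weakly $j$-elementary. The blocks $W_{11}$ and
$W_{21}$ have the form \eqref{MN} with $F=iB^*X$, and so \eqref{feed} gives
\begin{equation}\label{inv}
W_{21}W_{11}^{-1}=R,\qquad W_{11}^{-1}=I_{m_1}-iB^*X(\la-A)^{-1}B.
\end{equation}
Thus $W$ is a completion of $R$ of degree at most $n$. By $(i)$ its degree
equals $n$, and there is no other completion of this degree.

Now let $\wt X$ be a second Hermitian solution of \eqref{Ric}, \eqref{spec},
and put $\Delta=X-\wt X$. Both solutions produce the same $W$. Expanding the
second formula in \eqref{inv} at infinity, we get $B^*\Delta A^kB=0$ for all
$k\ge0$, and so $B^*\Delta=0$ by controllability. The difference of the two
Riccati equations is therefore $\Delta A=A^*\Delta$. Hence
$\Delta A^kB=(A^*)^k\Delta B=0$ for all $k\ge0$, and $\Delta=0$.

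\medskip
$(iii)$ A $j$-elementary completion satisfies
$W_{11}^*W_{11}-W_{21}^*W_{21}\ge I_{m_1}$ in $\BC_+$, so $R$ is contractive
there. If $X>0$, then \eqref{energy} shows that the completion \eqref{W} is
$j$-elementary, and hence that $R$ is contractive in $\BC_+$.

Finally, let $R$ be contractive in $\BC_+$. Then it has no poles in
$\ov{\BC}_+$, and $\sigma(A)\subset\BC_-$ by Lemma \ref{poles}. Thus
$e^{-isA}$ decays exponentially as $s\to+\infty$. Integrating the derivative
of $e^{isA^*}Xe^{-isA}$ and using \eqref{Ric}, we obtain
\[
X=\int_0^\infty e^{isA^*}(C^*C+XBB^*X)e^{-isA}\,ds\ \ge\ 0.
\]
Since $X$ is invertible, $X>0$.
\end{proof}

The same calculation gives the minimal unitary completion of
\cite[Corollary 2.1]{FKS}.

\begin{Cy}
In the setting of Theorem \ref{main}\,$(ii)$, the function
\[
\mathbf S(\la)=I_m-i\Lambda_0^*X(\la-A)^{-1}\Lambda_0
\]
is unitary on $\BR$, has $R$ as its lower left block, and has degree $n$.
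\end{Cy}

\begin{proof}
Equation \eqref{Ric} says that $XA-A^*X=-iX\Lambda_0\Lambda_0^*X$. So
\eqref{energy} holds with $A$, $-I_m$, $\mathbf S$ in place of $\alpha$,
$j$, $W$, and $\mathbf S$ is unitary on $\BR$. Its lower left block is $R$
by \eqref{par}, whence $n=\deg R\le\deg\mathbf S\le n$.
\end{proof}

The solution of the inverse scattering problem in \cite[Theorem 4.1]{FKS}
uses the theory of Riccati equations only through Theorem 1.1, Lemma 1.2 and
Corollary 2.1 of that paper, all of which have now been proved. The direct
scattering problem is not considered here.

\section{Appendix on realizations}\label{app}

A rational matrix function which is finite at infinity has a
\emph{realization} $D+C(\la I_n-A)^{-1}B$. The least possible \emph{order}
$n$ is its \emph{McMillan degree}, and a realization of this order is called
\emph{minimal}. A minimal realization is

\smallskip\noindent
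\emph{observable}: no nonzero $A$-invariant subspace lies in $\ker C$;

\noindent
\emph{controllable}: no nonzero $A^*$-invariant subspace lies in $\ker B^*$.

\smallskip\noindent
Indeed, factoring out such a subspace would lower the order of the
realization of the function $F$ in question, or of $F^\#$, and clearly
$\deg F^\#=\deg F$. Taking orthogonal complements, one sees that
controllability means that the columns of the matrices $A^kB$, $k\ge0$, span
$\BC^n$. These notions, as well as the facts below, are classical; see,
e.g., \cite{Ka}.

Suppose that
\begin{equation}\label{MN}
M=I+F(\la-\alpha)^{-1}B,\qquad N=C(\la-\alpha)^{-1}B,
\end{equation}
where $F$ is a constant matrix, and put $A=\alpha-BF$. Then
\begin{equation}\label{feed}
\begin{gathered}
(\la-A)(\la-\alpha)^{-1}B=BM,\\
NM^{-1}=C(\la-A)^{-1}B,\qquad M^{-1}=I-F(\la-A)^{-1}B.
\end{gathered}
\end{equation}
The first equality follows from $\la-A=(\la-\alpha)+BF$. Substituting
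$(\la-\alpha)^{-1}B=(\la-A)^{-1}BM$ into \eqref{MN}, we get the other two.

\begin{La}\label{poles}
Let $C(\la-A)^{-1}B$ be a minimal realization of $R$.

$(i)$ If $z$ is a rational matrix function and neither $(\la-A)z$ nor $Cz$
has a pole at $\mu\in\BC$, then $z$ has no pole at $\mu$.

$(ii)$ Every eigenvalue of $A$ is a pole of $R$.
\end{La}

\begin{proof}
$(i)$ If $z$ had a pole at $\mu$, its leading Laurent coefficient
$z_0\neq0$ would satisfy $(\mu-A)z_0=0$ and $Cz_0=0$. This contradicts
observability.

$(ii)$ Suppose that $R$ has no pole at $\mu$. By $(i)$, neither has
$z=(\la-A)^{-1}B$, and so $B=(\mu-A)z(\mu)$. Hence
$\ker(\ov\mu-A^*)\subset\ker B^*$. By controllability
$\ker(\ov\mu-A^*)=0$, that is, $\mu\notin\sigma(A)$.
\end{proof}

\end{document}
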